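\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\bf\large Dual equations for $GL(n,\R)$ hyperbolic Sutherland wave function.

\smallskip
A short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Kharchev and Khoroshkin proved that their Mellin--Barnes wave function of the hyperbolic Sutherland model diagonalizes the dual Ruijsenaars--Macdonald operators. We give a proof without induction and without contour shifts. At one value of its parameter the generating function of these operators kills the integrand, and permutations of the coordinates do the rest.
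\end{abstract}

\section{Introduction}

{\bf 1.} Let $g>0$. For tuples $\la=(\la_i)$ and $\nu=(\nu_a)$ write $\ul\nu=\sum_a\nu_a$ and put
\begin{gather*}
k(t)=\Gamma\Big(\frac{g+t}{2}\Big)\Gamma\Big(\frac{g-t}{2}\Big),\qquad
K(\la,\nu)=\prod_{i,a}k(\la_i-\nu_a),\\
\mu(\nu)=\prod_{a\ne b}\Gamma^{-1}\Big(\frac{\nu_a-\nu_b}{2}\Big)\Gamma^{-1}\Big(\frac{\nu_a-\nu_b}{2}+g\Big).
\end{gather*}
Consider triangular arrays $\gamma$ with rows $\gamma_m=(\gamma_{m,1},\dots,\gamma_{m,m})$ and fixed top row $\gamma_n=\la$, and set $\ul\gamma_0=0$. The wave function of S.~Kharchev and S.~Khoroshkin \cite{KK1} is
$$\Psi_\la(x)=\prod_{i<j}\sinh^g|x_i-x_j|\cdot\Phi_\la(x),$$
where $\la\in\imath\R^n$, $x\in\R^n$ and
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_\la(x)=\int_{\imath\R^{n(n-1)/2}}W(\gamma)\,
e^{\sum_{m=1}^n(\ul\gamma_m-\ul\gamma_{m-1})x_m}\,d\gamma_1\cdots d\gamma_{n-1},\\
W(\gamma)=\prod_{m=1}^{n-1}K(\gamma_{m+1},\gamma_m)\,\mu(\gamma_m).
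\end{gathered}
\end{equation}
It is called a wave function because it solves the Sutherland equation. Precisely, by \cite[Proposition 3.2]{KK1}, for $g>0$, $\la\in\imath\R^n$ and pairwise distinct real $x_i$,
\begin{equation}\label{Suth}
L\Phi_\la=E\Phi_\la,\qquad
L=\sum_i\partial_{x_i}^2+2g\sum_{i<j}\coth(x_i-x_j)(\partial_{x_i}-\partial_{x_j}),
\end{equation}
with $E=\sum_i\la_i^2-g^2n(n^2-1)/3$.

\medskip\noindent
{\bf 2.} Difference equations in $\la$ for eigenfunctions of $L$ go back to I.~Cherednik \cite{C} and O.~Chalykh \cite{Ch}; see also \cite{DE}. For the integral \eqref{Phi} they were established in \cite{KK2}. That proof, like O.~Babelon's for the Toda chain \cite{B}, moves each operator through the successive integrations. Every step uses a kernel function identity, proved in \cite{KK2} by a separate induction on residues, and then shifts of contours for all subsets of a row.

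N.~Belousov, L.~Cherepanov, S.~Derkachov and S.~Khoroshkin \cite[Section 4]{BCDK} recovered the equations within the theory of Baxter operators, which also starts from a kernel identity. By residue summation and a hypergeometric transformation they proved in addition that $\Phi_\la(x)$ is symmetric in $x$.

\medskip\noindent
{\bf 3.} Let $[n]=\{1,\dots,n\}$, and let $T_{\la_i}$ be the shift $\la_i\mapsto\la_i+2$. The dual Hamiltonians are
\begin{equation}\label{Hr}
\cH_r=(-1)^{r(n-1)}\sum_{\substack{I\subset[n]\\|I|=r}}\ \prod_{i\in I,\,j\notin I}
\frac{\la_i-\la_j+2-2g}{\la_i-\la_j}\ \prod_{i\in I}T_{\la_i}.
\end{equation}
We reprove the main result of \cite{KK2}.

\begin{theorem}\label{main}
Let $g>1$. For $r=1,\dots,n$, $x\in\R^n$ and $\la\in\imath\R^n$ with pairwise distinct components,
\begin{equation}\label{dual}
\cH_r\Psi_\la(x)=e_r(e^{2x_1},\dots,e^{2x_n})\,\Psi_\la(x),
\end{equation}
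where $e_r$ is the elementary symmetric polynomial of degree $r$.
\end{theorem}
As in \cite{KK2}, the shifted values of $\Psi_\la$ are defined by analytic continuation, and \eqref{dual} then persists under continuation in $\la$.

The idea is to look for the roots of the polynomial $\Phi_\la+\sum_r z^r\cH_r\Phi_\la$ in $z$. One root, $z=-e^{-2x_n}$, is visible before any integration is done. The polynomial is symmetric in $x$, so all $n$ roots are known, and they determine it.

Besides Stirling's formula and the Vandermonde determinant, the proof uses only the equation \eqref{Suth}, and uses it only to obtain the symmetry in $x$. This equation precedes \cite{KK2}, and the operators \eqref{Hr} play no part in its derivation.

Section 2 treats convergence and symmetry. Section 3 proves the theorem, and Section 4 illustrates the proof for $n=2$. Since the argument of \cite{KK2} does not rely on \eqref{Suth}, we show in the Appendix that our determinant also gives a one-page proof independent of \eqref{Suth}. The Appendix is not used in the main text.

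\section{Wave function}

{\bf 1. Convergence and continuation.} The first lemma makes the statement of the theorem meaningful. Estimates of this kind are known \cite{KK1,BCDK}; we include one for completeness. Put
$$U=\{\la\in\C^n:\ |\Re(\la_i-\la_j)|<2g\ \text{ for all } i,j\},$$
and for $c\in\C$ write $\la+c=(\la_1+c,\dots,\la_n+c)$.

\begin{lemma}\label{conv}
The integral \eqref{Phi} converges absolutely and is holomorphic in $(\la,x)$ for $|\Re\la_i|<g$, $|\Im x_i|<\pi/n^2$. It continues holomorphically to $\la\in U$, and
\begin{equation}\label{transl}
\Phi_{\la+c}(x)=e^{c\,\ul x}\,\Phi_\la(x),\qquad c\in\C .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $s_{m,a}=\Im\gamma_{m,a}$, $M=\max_{m,a}|s_{m,a}|$ and $R=\max_i|\Im\la_i|$. By Stirling's formula, locally uniformly in $\la$, we have $|W|\le C(1+M)^Ne^{-\pi S/2}$ for some constants $C,N$, where
$$S=\sum_{m=1}^{n-1}\Big(\sum_{a,b}|s_{m+1,a}-s_{m,b}|-2\sum_{a<b}|s_{m,a}-s_{m,b}|\Big).$$
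Let $p_m(\tau)=\#\{a:s_{m,a}>\tau\}$ and $d_m=p_{m+1}-p_m$. Counting the pairs of points separated by $\tau$ gives
$$S=\int_\R\Big(p_n(n-p_n)+\sum_{m=1}^{n-1}d_m(d_m-1)\Big)d\tau .$$
Every term is nonnegative. If $R<\tau<\max s_{m,a}$, then $p_n=0$ and some $p_m>0$, so some $d_m\le-1$. If $\min s_{m,a}<\tau<-R$, then $p_n=n$ and some $p_m<m$, so some $d_m\ge2$. Hence $S\ge2(M-R)$ and
\begin{equation}\label{bound}
|W(\gamma)|\le C(1+M)^Ne^{\pi(R-M)} .
\end{equation}
The exponential in \eqref{Phi} is $O(\exp(n^2M\max_i|\Im x_i|))$, which proves the first claim.

For imaginary $c$, adding $c$ to all integration variables gives \eqref{transl}. By analyticity in $c$, it holds whenever $\la$ and $\la+c$ both lie in the domain $|\Re\la_i|<g$. The translates of this domain cover $U$, so \eqref{transl} defines the continuation. \hfill$\square$

\medskip\noindent
{\bf 2. Permutations of coordinates.} The exponents of $L$ along a wall $x_i=x_j$ are $0$ and $1-2g$, so an eigenfunction analytic across the wall must be even. This observation is standard in Heckman--Opdam theory \cite{HO}.

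\begin{lemma}\label{sym}
For $\la\in U$ the function $\Phi_\la(x)$ is symmetric in $x\in\R^n$.
\end{lemma}

\noindent{\it Proof.} By analyticity in $\la$ we may take $\la\in\imath\R^n$. Let $\sigma$ exchange $x_i$ and $x_j$, and put $f(x)=\Phi_\la(x)-\Phi_\la(\sigma x)$. This function is real analytic on $\R^n$ and vanishes on the wall $x_i=x_j$. Since $L$ commutes with $\sigma$, we have $Lf=Ef$.

Near a point of this wall lying on no other wall, use the coordinates $t=x_i-x_j$ and $y$, where $y$ consists of $x_i+x_j$ and the remaining $x$'s. Then
$$L-E=2\partial_t^2+4g\,t^{-1}\partial_t+L',$$
where $L'$ has analytic coefficients and order at most one in $\partial_t$. If $f\not\equiv0$, then $f=t^\ell f_0(y)+O(t^{\ell+1})$ with $\ell\ge1$ and $f_0\not\equiv0$. The coefficient of $t^{\ell-2}$ in $(L-E)f$ is then $2\ell(\ell-1+2g)f_0\not\equiv0$, a contradiction. \hfill$\square$

\section{Dual Hamiltonians}

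{\bf 1. Generating function.} From now on $g>1$. Set
$$\alpha=2-2g,\qquad \Delta(u)=\prod_{i<j}(u_j-u_i)=\det\big(u_i^{\,j-1}\big),$$
and let $\ve_I$ be the indicator vector of a subset $I$. The product of fractions in \eqref{Hr} is a ratio of two Vandermonde determinants (cf.\ \cite[VI.3]{M}), so
\begin{equation}\label{Hz}
\cH(z):=1+\sum_{r=1}^nz^r\cH_r
=\sum_{I\subset[n]}\big((-1)^{n-1}z\big)^{|I|}\,\frac{\Delta(\la+\alpha\ve_I)}{\Delta(\la)}\prod_{i\in I}T_{\la_i}.
\end{equation}
For imaginary $\la$ all the points $\la+2\ve_I$ belong to $U$.

\begin{proposition}\label{root}
For $x\in\R^n$ and $\la\in\imath\R^n$ with pairwise distinct components,
$$\cH(-e^{-2x_n})\,\Phi_\la(x)=0 .$$
\end{proposition}

\noindent{\bf 2. Proof of Theorem \ref{main}.} Fix $\la$ and put $P(z,x)=\cH(z)\Phi_\la(x)$. This is a polynomial in $z$ of degree at most $n$ with constant term $\Phi_\la(x)$. By Lemma~\ref{sym} it is symmetric in $x$. By Proposition~\ref{root} it vanishes at $z=-e^{-2x_n}$, and hence at $z=-e^{-2x_j}$ for every $j$. Therefore
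$$P(z,x)=\Phi_\la(x)\prod_{j=1}^n(1+ze^{2x_j})$$
for pairwise distinct $x_j$, and by continuity for all $x$. Compare the coefficients of $z^r$ and multiply by $\prod_{i<j}\sinh^g|x_i-x_j|$. \hfill$\square$

\medskip\noindent
{\it Proof of Proposition \ref{root}.} The operator $\cH(z)$ commutes with $\la\mapsto\la-1$, so by \eqref{transl} we may assume $\Re\la_i=-1$ instead. The components of $\la+2\ve_I$ then have real parts $\pm1$. Since $g>1$, all the values $\Phi_{\la+2\ve_I}$ are given by \eqref{Phi} with its original contour, and we may apply $\cH(z)$ to the integrand.

Write $\nu=\gamma_{n-1}$. The integrand depends on $\la$ only through the factor
$$\cK(\la,\nu)=K(\la,\nu)\,e^{(\ul\la-\ul\nu)x_n}.$$
The functional equation of the Gamma function gives
\begin{equation}\label{k}
k(t+2)=-\frac{t+g}{t+g+\alpha}\,k(t).
\end{equation}
Thus, with $Q(s)=\prod_{a=1}^{n-1}(s-\nu_a+g)$,
$$T_{\la_i}\cK=(-1)^{n-1}e^{2x_n}\frac{Q(\la_i)}{Q(\la_i+\alpha)}\,\cK .$$
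Neither $Q(\la_i)$ nor $Q(\la_i+\alpha)$ vanishes, since their linear factors have real parts $\pm(g-1)$. Substituting into \eqref{Hz}, we get
\begin{equation}\label{HK}
\cH(z)\cK=\frac{\cK}{F(\la)}\sum_{I\subset[n]}(ze^{2x_n})^{|I|}F(\la+\alpha\ve_I),
\qquad F(u)=\frac{\Delta(u)}{\prod_{i=1}^nQ(u_i)} .
\end{equation}
The polynomial $Q$ is monic of degree $n-1$, so in the Vandermonde determinant we may replace the column $u_i^{n-1}$ by $Q(u_i)$. Hence
\begin{equation}\label{F}
F(u)=\det\Big(\frac1{Q(u_i)},\ \frac{u_i}{Q(u_i)},\ \dots,\ \frac{u_i^{n-2}}{Q(u_i)},\ 1\Big)_{i=1,\dots,n}.
\end{equation}
Expansion along the last column gives $F=F_1+\dots+F_n$, where $F_i$ does not depend on $u_i$. For $ze^{2x_n}=-1$ and $I\not\ni i$, the contributions of $F_i$ to the terms $I$ and $I\cup\{i\}$ of \eqref{HK} cancel. So $\cH(-e^{-2x_n})\cK=0$. \hfill$\square$

\begin{remark}\rm
The equality $\cH(-e^{-2x_n})\cK=0$ is the special case of the known kernel identity \cite{KN,R,KK2} in which its right hand side vanishes; see \eqref{kernel} below. What is new here, as far as we know, is that this case is sufficient. The other cases of that identity are not needed, nor is any property of $\mu$ under shifts.
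\end{remark}

\section{Example: two particles}

For $n=2$,
$$\Phi_\la(x)=\int_{\imath\R}k(\la_1-\nu)\,k(\la_2-\nu)\,e^{\nu x_1+(\la_1+\la_2-\nu)x_2}\,d\nu ,$$
and Lemma~\ref{sym} amounts to the substitution $\nu\mapsto\la_1+\la_2-\nu$. The expansion of \eqref{F} is the partial fraction decomposition
$$F(u_1,u_2)=\frac1{u_1-\nu+g}-\frac1{u_2-\nu+g}.$$
Proposition~\ref{root} and the symmetry give
$$\Phi_\la-e^{-2x_j}\,\cH_1\Phi_\la+e^{-4x_j}\,\cH_2\Phi_\la=0,\qquad j=1,2 .$$
For $x_1\neq x_2$ this linear system has the unique solution
$$\cH_1\Phi_\la=(e^{2x_1}+e^{2x_2})\Phi_\la,\qquad \cH_2\Phi_\la=e^{2x_1+2x_2}\Phi_\la .$$

\appendix
\section{Proof without the Sutherland equation}

One can trade Lemma~\ref{sym}, and with it \eqref{Suth}, for a shift of contour. We follow the inductive scheme of \cite{KK2}, but treat all $r$ at once. In place of the residue lemma of \cite{KK2} we expand a Cauchy determinant in two ways, a device we take from Y.~Kajihara and M.~Noumi \cite{KN}.

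Let $n\ge2$, $\Re\la_i=-1$ and $x'=(x_1,\dots,x_{n-1})$. Denote by $\cH'(z)$ the operator \eqref{Hz} in the $n-1$ variables $\nu$. We claim that
\begin{equation}\label{step}
\cH(z)\Phi_\la(x)=(1+ze^{2x_n})\int_{\imath\R^{n-1}}\mu(\nu)\,\cK(\la,\nu)\,\cH'(z)\Phi_\nu(x')\,d\nu .
\end{equation}
Together with \eqref{transl}, this gives Theorem~\ref{main} by induction, starting from $\Phi_{\la_1}(x_1)=e^{\la_1x_1}$.

\medskip\noindent
{\bf 1. Determinant.} By Cauchy's formula with one variable sent to infinity, $\Delta(\nu)F(u)$ equals, up to a sign depending only on $n$,
$$D(u,\nu)=\det\Big(\frac1{u_i-\nu_1+g},\ \dots,\ \frac1{u_i-\nu_{n-1}+g},\ 1\Big)_{i=1,\dots,n}.$$
Put $w=ze^{2x_n}$. Consider the determinant with last column $1+w$ and other entries
$$\frac1{\la_i-\nu_a+g}+\frac{w}{\la_i-\nu_a+g+\alpha}.$$
Its linearity in the rows, and then in the columns, gives
$$\sum_{I\subset[n]}w^{|I|}D(\la+\alpha\ve_I,\nu)=(1+w)\sum_{A\subset[n-1]}w^{|A|}D(\la,\nu-\alpha\ve_A).$$
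Multiply by $\cK/D(\la,\nu)$, and use \eqref{HK} on the left and \eqref{k} on the right:
\begin{equation}\label{kernel}
\cH(z)\cK(\la,\nu)=(1+w)\sum_{A\subset[n-1]}\big((-1)^nz\big)^{|A|}\,
\frac{\Delta(\nu-\alpha\ve_A)}{\Delta(\nu)}\,\cK(\la,\nu-2\ve_A).
\end{equation}

\medskip\noindent
{\bf 2. Shift of the contour.} The functions
$$\mu_A^\pm(\nu)=\mu(\nu)\,\Delta(\nu\pm\alpha\ve_A)/\Delta(\nu)$$
are entire, because $\mu$ vanishes on $\nu_a=\nu_b$. Under $t\mapsto t+2$, the factor of $\mu$ depending on $t=\nu_a-\nu_b$ is multiplied by $\frac{(t+2)(t+\alpha)}{t(t+2-\alpha)}$. Hence $\mu_A^-(\nu+2\ve_A)=\mu_A^+(\nu)$.

Consider $G_A(\nu)=\mu_A^-(\nu)\,\cK(\la,\nu-2\ve_A)\,\Phi_\nu(x')$ in the tube where $0\le\Re\nu_a\le2$ for $a\in A$ and $\Re\nu_b=0$ for $b\notin A$. Write $\Phi_\nu(x')=e^{\ul x'}\Phi_{\nu-1}(x')$ and insert \eqref{Phi}. All arguments of $k$ then have real parts in $[-1,1]\subset(-g,g)$, so $G_A$ is holomorphic. The estimate \eqref{bound} applies to the resulting integrand, since bounded real shifts and polynomial factors change only $C$ and $N$. Thus $G_A$ decays exponentially, uniformly in the tube, and Cauchy's theorem gives
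$$\int_{\imath\R^{n-1}}G_A(\nu)\,d\nu=\int_{\imath\R^{n-1}}G_A(\nu+2\ve_A)\,d\nu
=\int_{\imath\R^{n-1}}\mu_A^+(\nu)\,\cK(\la,\nu)\,\Phi_{\nu+2\ve_A}(x')\,d\nu .$$
Sum over $A$ with the weights $(1+w)((-1)^nz)^{|A|}$. By \eqref{kernel} the first integral yields the left hand side of \eqref{step}. By \eqref{Hz} for $n-1$ variables the last one yields its right hand side. \hfill$\square$

\end{document}
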